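# Feasibility of interference alignment: short exact certificates and the symmetric degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Beltrán and Santamaría gave a randomized test for the feasibility of linear interference alignment, with running time polynomial in the numbers of users and antennas. We prove that, for every network, both feasibility and infeasibility have certificates that can be checked deterministically in time polynomial in the number of users and the *logarithm* of the number of antennas. The result holds more generally for generic semistability of acyclic quivers. It rests on a logarithmic bound for the number of rank-two moves needed to reach an exceptional sequence. We also determine feasibility in closed form for all regular symmetric networks, which proves the degrees-of-freedom conjecture of González, Beltrán and Santamaría.

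## 1. Introduction

A *network* consists of $K$ users, a set $\Phi$ of interfering pairs $(k,l)$ with $k\ne l$, and integers $M_j,N_j,d_j$ with $1\le d_j\le\min(M_j,N_j)$. It is *feasible* if, for generic $H_{kl}\in\mathbb C^{N_k\times M_l}$, there are full-rank matrices $U_k\in\mathbb C^{N_k\times d_k}$ and $V_l\in\mathbb C^{M_l\times d_l}$ with
$$U_k^TH_{kl}V_l=0\qquad\text{for all }(k,l)\in\Phi .$$
Let $A$ be the largest of the antenna numbers $M_j,N_j$.

### Previous results

**Arbitrary networks.** González, Beltrán and Santamaría [1] proved that feasibility is equivalent to the generic surjectivity of a matrix with $\sum_\Phi d_kd_l$ rows. Related criteria appear in [2,3,4]. This gives a randomized test with running time polynomial in $K$ and $A$. A network is specified by $O(K^2+K\log A)$ bits, so both the test and its witness can be exponentially large in the input length.

**Symmetric networks.** Consider the fully connected network $(M\times N,d)^K$ with $M\le N$ and $K\ge3$. Put $\lambda=\frac12\big(K-1-\sqrt{(K-1)^2-4}\big)$. Conjecture 1 of [1] predicts the largest feasible $d$. Feasibility has been determined in the following cases:

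- $K=3$ [2,5];
- $d$ divides $M$ or $N$ [3,4];
- $M\ge2d$, by Ruan, Lau and Win [4], extending the case $M=N$ of [2];
- $M/N\le\lambda$, by Liu and Yang [6], with spatial extensions allowed.

For $K\ge4$ these results leave the conjecture open in the range $\lambda<M/N<2/(K-1)$.

**Quivers.** Feasibility is a question about general representations of a quiver (Section 2). Schofield [7] gave a recursive criterion for such questions. Derksen and Weyman [12] and Fei [13] studied the faces of the associated cones and polytopes.

The linear programs of Chindris, Collins and Kline [14] and of Vergne and Walter [15] decide generic semistability in polynomial time when dimensions are written in *unary*. The $\mathsf{NP}\cap\mathsf{coNP}$ bound for moment polytopes [16] also has polynomial dependence on the dimensions. Vergne and Walter [15, §4] leave open the complexity for *binary* dimensions.

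### New results

**Theorem 1.** *Every feasible network has a certificate of feasibility, and every infeasible network has a certificate of infeasibility, that can be checked deterministically in time polynomial in $K$ and $\log A$. Thus feasibility with binary input lies in $\mathsf{NP}\cap\mathsf{coNP}$. The same holds for generic semistability of arbitrary acyclic quivers, with dimensions and weights in binary.*

The certificates use only arithmetic on dimension vectors and contain no channel matrices. I know of no earlier proof that either binary problem lies in $\mathsf{NP}$, or in $\mathsf{coNP}$. The main new ingredient is Theorem 7.

Call a network *$m$-regular* if each transmitter interferes with exactly $m$ receivers and each receiver with exactly $m$ transmitters. The fully connected network has $m=K-1$. Define
$$a_0=0,\qquad a_1=1,\qquad a_{j+1}=ma_j-a_{j-1}.$$
For $m\ge2$, the ratios $b_j=a_j/a_{j+1}$ increase strictly to $\lambda=\frac12(m-\sqrt{m^2-4})$. Put
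$$\mathcal R_m=\{b_j:j\ge0\}\ \cup\ [\lambda,1/\lambda]\ \cup\ \{1/b_j:j\ge1\}.$$
This is a closed subset of $[0,m]$ containing $0$ and $m$.

**Theorem 2.** *Let $m\ge2$. An $m$-regular network in which every user has parameters $(M\times N,d)$ is feasible if and only if some $\rho\in\mathcal R_m$ satisfies*
$$m+1-\frac Md\ \le\ \rho\ \le\ \frac Nd-1. \tag{1}$$
*For $M\le N$, this is equivalent to $d\le d^\star$, where*
$$d^\star=\begin{cases}\dfrac{M+N}{m+2}&\text{if } M/N\ge\lambda,\\[3mm] \min\left\{\dfrac{a_pM}{a_{p-1}+a_p},\ \dfrac{a_pN}{a_p+a_{p+1}}\right\}&\text{if } b_{p-1}\le M/N\le b_p,\ \ p\ge1.\end{cases}$$

For $m=K-1$ this proves Conjecture 1 of [1], and no spatial extension is needed. In the notation of [1], $\gamma'(p)=b_{p-1}$ and $\gamma(p)=(a_{p-1}+a_p)/(a_p+a_{p+1})$.

We also remove the randomness from the test of [1]. Unlike Theorems 1 and 2, this is a direct application of [15] once the problem has been translated.

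**Proposition 3.** *Feasibility can be decided deterministically in time polynomial in $K$ and $A$.*

We do not prove that the certificates of Theorem 1 can be *found* in time polynomial in $K$ and $\log A$. That question remains open.

## 2. Quivers

Let $Q$ be an acyclic quiver with $n$ vertices. Representations are finite-dimensional over $\mathbb C$, and $\operatorname{Ext}$ means $\operatorname{Ext}^1$. Higher Ext groups vanish. The Euler form
$$\langle x,y\rangle=\sum_i x_iy_i-\sum_{i\to j}x_iy_j$$
is unimodular and satisfies
$$\langle\dim X,\dim Y\rangle=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}(X,Y).$$
Write $(x,y)=\langle x,y\rangle+\langle y,x\rangle$, called the *pairing* of $x$ and $y$, and $|x|=\sum_i x_i$.

### 2.1 General subrepresentations

Write $e\hookrightarrow\alpha$ if every representation of dimension $\alpha$ has a subrepresentation of dimension $e$. Having such a subrepresentation is a closed condition. Hence these $e$ are exactly the dimensions of the subrepresentations of a general representation.

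Let $\operatorname{ext}(\alpha,\beta)$ be the minimum of $\dim\operatorname{Ext}(X,Y)$ over $X,Y$ of dimensions $\alpha,\beta$. Schofield [7, Theorems 3.3 and 5.4] proved
$$\alpha\hookrightarrow\alpha+\beta\iff\operatorname{ext}(\alpha,\beta)=0, \tag{S1}$$
$$\operatorname{ext}(\alpha,\beta)=\max_{e\hookrightarrow\alpha}\big(-\langle e,\beta\rangle\big)=\max_{f\hookrightarrow\beta}\big(-\langle\alpha,\beta-f\rangle\big). \tag{S2}$$

Given a network, take vertices $T_l,R_k$ and an arrow $T_l\to R_k$ for each $(k,l)\in\Phi$. Put
$$\alpha(T_l)=d_l,\quad \alpha(R_k)=N_k-d_k,\qquad \beta(T_l)=M_l-d_l,\quad\beta(R_k)=d_k .$$
The channel matrices form a representation of dimension $\alpha+\beta$. The alignment equations say exactly that the spaces $\operatorname{im}V_l$ and $\ker U_k^T$ form a subrepresentation of dimension $\alpha$. By (S1) and (S2), the network is feasible if and only if the linear form $\theta=\langle\,\cdot\,,\beta\rangle$ satisfies
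$$\theta(e)\ge0\qquad\text{for all }e\hookrightarrow\alpha. \tag{$*$}$$

We study $(*)$ for arbitrary acyclic $Q$, dimension vector $\alpha$, and integral linear form $\theta$. *Generic semistability* is $(*)$ together with $\theta(\alpha)=0$. Deleting the vertices where $\alpha$ vanishes, and restricting $\theta$, does not affect $(*)$.

**Proof of Proposition 3.** Assume all $\alpha_i>0$. Add a vertex $\infty$ of dimension $1$ and weight $-\theta(\alpha)$, with $\alpha_i$ arrows from $\infty$ to each vertex $i$. A general representation of the new quiver is generated at $\infty$. Its proper subrepresentations are therefore the subrepresentations of its restriction to $Q$. So $(*)$ is equivalent to generic semistability for the new quiver.

By King [10], generic semistability is equivalent to the existence of a nonzero semi-invariant whose weight is a positive multiple of the given one, with the appropriate sign convention. By [15, Corollary 2 and §4], this is decidable in time polynomial in the number of arrows, the sum of the dimensions and the bit length of the weight. All three are polynomial in $K$ and $A$. ∎

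### 2.2 Exceptional sequences

A representation $E$ is *exceptional* if $\operatorname{End}E=\mathbb C$ and $\operatorname{Ext}(E,E)=0$. It is determined by its dimension vector. A sequence $E_1,\dots,E_k$ of exceptional representations is an *exceptional sequence* if
$$\operatorname{Hom}(E_a,E_b)=\operatorname{Ext}(E_a,E_b)=0\qquad\text{for }a<b.$$
This order is the reverse of that in [8,9]. The sequence is *complete* if $k=n$, and its dimension vectors then form a basis of $\mathbb Z^n$. We use the following standard facts [8,9].

**(E1)** The closure $\mathcal B$ of an exceptional pair under kernels, cokernels and extensions is equivalent to the category of representations of a quiver with two vertices and $m\ge0$ parallel arrows. The equivalence preserves Hom and Ext. Two adjacent terms of an exceptional sequence can be replaced by any exceptional pair in their category $\mathcal B$.

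**(E2)** Let $S$ and $T$ be the simple objects of $\mathcal B$ at the sink and the source. If $m=0$, the exceptional pairs are $S,T$ and $T,S$. If $m\ge1$, they are the following.

- The *simple pair* $S,T$. Here $\operatorname{Hom}(T,S)=0$ and $\dim\operatorname{Ext}(T,S)=m$.
- The pairs $P_{j+1},P_j$ and $I_j,I_{j+1}$, where $j\ge0$, and only $j=0$ occurs if $m=1$. In dimension vectors,
$$P_j=a_{j+1}S+a_jT,\qquad I_j=a_jS+a_{j+1}T.$$
From the second term to the first, Hom has dimension $m$ and Ext vanishes.

Thus, in any exceptional pair, Hom from the second term to the first is nonzero exactly when the pairing is positive. Ext is nonzero exactly when the pairing is negative.

**(E3)** A complete exceptional sequence with no nonzero homomorphisms between distinct terms consists of the simple representations of $Q$.

## 3. Regular networks

In this section $m\ge2$, every vertex of $Q$ is a source or a sink, and every vertex meets exactly $m$ arrows. Multiple arrows are allowed.

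Write $[x,y]$ for the vector equal to $x$ at all sources and $y$ at all sinks. Let $X(e)$ and $Y(e)$ be the sums of the entries of $e$ over the sources and over the sinks. Then
$$\langle e,[x,y]\rangle=(x-my)X(e)+yY(e),\qquad \langle[x,y],e\rangle=xX(e)+(y-mx)Y(e). \tag{2}$$
Call a dimension vector $[x,y]$ *balanced* if $xY(e)\ge yX(e)$ for all $e\hookrightarrow[x,y]$.

For a single source and sink, the next lemma is known; see Reineke [17]. Sun [18] uses an analogous dichotomy for configurations of subspaces.

**Lemma 4.**

(a) *Let $0\le y\le mx$, $v=[x,y]$ and $v'=[mx-y,x]$. Then $\langle v,v'\rangle=0$, and*
$$v\text{ is balanced}\iff\operatorname{ext}(v,v')=0\iff v'\text{ is balanced}.$$

(b) *If $x=0$ or $y/x\in\mathcal R_m$, then $[x,y]$ is balanced.*

*Proof.* (a) By (2),
$$\langle e,v'\rangle=xY(e)-yX(e),\qquad \langle v,f\rangle=xX(f)-(mx-y)Y(f).$$
Taking $e=v$ gives $\langle v,v'\rangle=0$. The two formulas in (S2) now give the two equivalences.

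(b) The vectors $[x,0]$ and $[0,y]$ are trivially balanced. The map $v\mapsto v'$ sends $[a_{j+1},a_j]$ to $[a_{j+2},a_{j+1}]$, and $[a_j,a_{j+1}]$ to $[a_{j-1},a_j]$. By (a), all positive integer multiples of these vectors are balanced. Consecutive $a_j$ are coprime, so this covers the ratios $b_j$ and $1/b_j$.

Next suppose $2/m\le y/x\le m/2$, and let $e\hookrightarrow v=[x,y]$. Put $s_i=e_i/v_i\in[0,1]$. By (S1),
$$0\le\langle e,v-e\rangle=x^2\sum_{\text{sources}}s_i(1-s_i)+y^2\sum_{\text{sinks}}s_j(1-s_j)-xy\sum_{i\to j}s_i(1-s_j).$$
Substitute the identity
$$2s_i(1-s_j)=s_i(1-s_i)+s_j(1-s_j)+(s_i-s_j)^2+(s_i-s_j).$$
Since $x^2\le mxy/2$ and $y^2\le mxy/2$, we obtain
$$0\le\frac{xy}2\sum_{i\to j}(s_j-s_i)=\frac m2\big(xY(e)-yX(e)\big).$$
So $v$ is balanced. This completes the case $m=2$, where $\lambda=1$.

For $m\ge3$, the number $\lambda$ is irrational, so only ratios strictly between $\lambda$ and $1/\lambda$ remain. The map $v\mapsto v'$ is invertible over $\mathbb Z$ and acts on ratios by $\tau(\rho)=1/(m-\rho)$. On this open interval, $\tau$ is an increasing bijection with $\tau(\rho)<\rho$ and $\tau(m/2)=2/m$. Hence every orbit meets the closed interval from $2/m$ to $m/2$. Apply (a) along the orbit. ∎

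**Proof of Theorem 2.** Here $\alpha=[d,N-d]$ and $\beta=[M-d,d]$. Put
$$w=m+1-M/d\le m,\qquad u=N/d-1\ge0 .$$
By (2), $\langle e,\beta\rangle=d\,(Y(e)-wX(e))$. Let $\rho$ be the largest element of $\mathcal R_m$ not exceeding $u$. By $(*)$, criterion (1) follows once we prove
$$\min\{Y(e)/X(e):\ e\hookrightarrow\alpha,\ X(e)>0\}=\rho. \tag{3}$$

If $u=\rho$, then $\alpha$ is balanced and $e=\alpha$ attains the minimum.

Otherwise $u$ lies strictly between consecutive elements $\rho<\rho'$ of $\mathcal R_m\cup\{\infty\}$. These are the ratios of vectors $v$ and $v'$ as in Lemma 4(a), where $v=[a_{j+1},a_j]$ with $j\ge 0$ or $v=[a_j,a_{j+1}]$ with $j\ge1$. Their determinant is $a_j^2-ma_ja_{j+1}+a_{j+1}^2=1$. Thus $\alpha=rv+sv'$ with positive integers $r,s$.

Lemma 4 gives $\operatorname{ext}(v,v')=0$, and taking direct sums gives $\operatorname{ext}(rv,sv')=0$. Hence $rv\hookrightarrow\alpha$, and the value $\rho$ is attained.

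Conversely, let $e\hookrightarrow\alpha$. The direct sum of general representations of dimensions $rv$ and $sv'$ has a subrepresentation of dimension $e$. Intersecting it with the first summand and projecting it to the second gives $e=f+f'$, with $f\hookrightarrow rv$ and $f'\hookrightarrow sv'$. Both $rv$ and $sv'$ are balanced, so $Y(e)\ge\rho X(e)$. This proves (3).

Now let $M\le N$. Condition (1) fails exactly when $w>u$, or when the interval from $w$ to $u$ lies in a bounded gap of $\mathcal R_m$. The inequality $w\le u$ says that $(m+2)d\le M+N$.

Since $w+u\ge m\ge2\lambda$, only the gaps between $1/b_{j+1}$ and $1/b_j$, with $j\ge1$, can occur. We have $1/b_{j+1}=m-b_j$. So the interval lies in this gap exactly when $M<(1+b_j)d$ and $b_jN<(1+b_j)d$. Therefore feasibility is equivalent to
$$d\le\frac{M+N}{m+2}\qquad\text{and}\qquad d\le\frac{\max(M,b_jN)}{1+b_j}\quad\text{for all }j\ge0. \tag{4}$$
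The case $j=0$ is the standing assumption $d\le M$.

If $M/N\ge\lambda$, the first inequality implies the others. Indeed, $(1+\lambda)(1+1/\lambda)=m+2$ gives $(M+N)/(m+2)\le M/(1+\lambda)$.

If $b_{p-1}\le M/N\le b_p$, the bounds indexed by $j$ decrease for $j\le p-1$ and increase for $j\ge p$. The bounds at $p-1$ and $p$ are the two fractions in the theorem. Their mediant is $(M+N)/(m+2)$, so the first inequality in (4) is redundant. ∎

## 4. An exact criterion for arbitrary networks

Let $Q$ be any acyclic quiver with $n$ vertices, and assume all $\alpha_i>0$.

**Frames.** A *frame* is a complete exceptional sequence $E_1,\dots,E_n$ whose dimension vectors $\gamma_a$ satisfy
$$\alpha=r_1\gamma_1+\dots+r_n\gamma_n,\qquad r_1,\dots,r_n>0.$$
The $r_a$ are integers, so $0\le\gamma_a\le\alpha$ and there are finitely many frames. A *standard frame* consists of the simple representations, ordered so that the head of every arrow precedes its tail.

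A frame has *partial sums* $e_k=\sum_{a\le k}r_a\gamma_a$. By (S1), $e_k\hookrightarrow\alpha$. It also defines linear forms $t_1,\dots,t_n$ on $\mathbb R^n$ by
$$x=\sum_a t_a(x)\,r_a\gamma_a .$$

**Flips and walls.** Fix a position $a<n$, and put $c=(\gamma_a,\gamma_{a+1})$. The *flip at $a$* replaces $E_a,E_{a+1}$ by a different exceptional pair in their category $\mathcal B$, so that the result is again a frame. By (E2) there is at most one way to do this.

- If $c=0$, the flip exchanges the two terms.
- If $c>0$, the flip replaces them by the simple pair.
- If $c=-m<0$, the terms are the simple pair $S,T$. The flip replaces them by the pair $P_{j+1},P_j$ or $I_j,I_{j+1}$ whose open cone contains $r_aS+r_{a+1}T$, if there is one. These open cones are disjoint.

If no flip exists, call $a$ a *wall* of the frame. With the convention $\mathcal R_1=\{1\}$, this happens exactly when
$$c=-m<0\qquad\text{and}\qquad r_a/r_{a+1}\in\mathcal R_m .$$
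The *elementary forms* of a frame are $t_n$ and the differences $t_a-t_{a+1}$ at its walls.

Flips with $c\le0$ are rank-two steps of the kind used in the canonical decomposition algorithm of Derksen and Weyman [11]. Proposition 6 below is close in spirit to their description of faces by Schur sequences [12]. We give a direct proof.

**Lemma 5.** *Every elementary form is nonnegative on every $e\hookrightarrow\alpha$.*

*Proof.* We use the following observation twice. Suppose $\dim V=\alpha$ and $\operatorname{Ext}(V,W)=0$. Then $\operatorname{Ext}(V',W)=0$ for every subrepresentation $V'\subseteq V$. Hence $\langle e,\dim W\rangle\ge0$ for all $e\hookrightarrow\alpha$.

Taking $V=\bigoplus_b E_b^{r_b}$ and $W=E_n$ gives $r_nt_n(e)=\langle e,\gamma_n\rangle\ge0$.

Now let $a$ be a wall, with category $\mathcal B$. There are $F,G\in\mathcal B$ with
$$\dim F=r_a\gamma_a+r_{a+1}\gamma_{a+1},\qquad G\ne0,\qquad \operatorname{Hom}(F,G)=\operatorname{Ext}(F,G)=0 .$$
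For $m\ge2$, this is Lemma 4 for one source and one sink. For $m=1$, take $F=P_1^{r_a}$ and $G=P_0$.

In the bounded derived category, put $G_{a+1}=G$. For $b=a+2,\dots,n$, let $G_b$ be the cone of the evaluation map
$$\operatorname{RHom}(E_b,G_{b-1})\otimes E_b\longrightarrow G_{b-1}.$$
Then $\operatorname{RHom}(E_b,G_b)=0$. If $Z$ lies in $\mathcal B$ or is one of $E_1,\dots,E_{b-1}$, then $\operatorname{RHom}(Z,E_b)=0$, so $\operatorname{RHom}(Z,G_b)\cong\operatorname{RHom}(Z,G_{b-1})$. Also $\operatorname{RHom}(E_b,G)=0$ for $b<a$. It follows that
$$\operatorname{RHom}(V,G_n)=0\qquad\text{for}\qquad V=F\oplus\bigoplus_{b\ne a,a+1}E_b^{r_b}.$$
Moreover $G_n\neq0$, since $\operatorname{RHom}(G,G_n)\cong\operatorname{RHom}(G,G)\ne0$.

Because higher Ext groups vanish, $G_n$ is the direct sum of its shifted cohomology representations. Let $W$ be a nonzero one. Then $\operatorname{Hom}(V,W)=\operatorname{Ext}(V,W)=0$.

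The form $\varphi=\langle\,\cdot\,,\dim W\rangle$ is nonzero, and it is nonnegative on all $e\hookrightarrow\alpha$. It vanishes on $\dim F$ and on $\gamma_b$ for $b\ne a,a+1$. Hence $\varphi=\kappa\,(t_a-t_{a+1})$ with $\kappa\ne0$. Finally, $\kappa=\varphi(e_a)\ge0$, because $e_a\hookrightarrow\alpha$. So $\kappa>0$. ∎

**Proposition 6.** *Exactly one of the following holds.*

1. *Some partial sum $e_k$ of some frame has $\theta(e_k)<0$. In this case $(*)$ fails.*
2. *The form $\theta$ is a nonnegative combination of at most $n$ linearly independent elementary forms, possibly from different frames. In this case $(*)$ holds.*

*Proof.* The conclusions about $(*)$ follow from $e_k\hookrightarrow\alpha$ and Lemma 5. In particular, the alternatives are exclusive.

Let $x\in\mathbb R^n$ be a point at which every elementary form of every frame is nonnegative. Choose a frame for which the list $t_1(x),\dots,t_n(x)$ is lexicographically largest. We claim that this list is nonincreasing.

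Suppose $t_a(x)<t_{a+1}(x)$. Then $a$ is not a wall, so we may flip at $a$. Put
$$g=r_a\gamma_a,\quad h=r_{a+1}\gamma_{a+1},\quad v=g+h,\quad y=t_a(x)\,g+t_{a+1}(x)\,h .$$
The flip preserves the plane spanned by $g,h$, the vectors $v,y$, and all $t_b$ with $b\ne a,a+1$.

The flip reverses the orientation of the basis $g,h$. This is clear if $c=0$. If $c\ne0$, the alternating form $\langle p,q\rangle-\langle q,p\rangle$ takes the value $-c$ on $\gamma_a,\gamma_{a+1}$, and the flip changes the sign of $c$. Since
$$v\wedge y=\big(t_{a+1}(x)-t_a(x)\big)\,g\wedge h,$$
the new forms satisfy $t'_a(x)>t'_{a+1}(x)$.

In both frames, $|y|/|v|$ is an average of the two values with positive weights. Therefore $t_a'(x)>|y|/|v|>t_a(x)$. This contradicts the choice of frame and proves the claim.

We also have $t_n(x)\ge0$. Thus
$$x=\sum_{k<n}\big(t_k(x)-t_{k+1}(x)\big)e_k+t_n(x)\,e_n$$
is a nonnegative combination of partial sums. If alternative 1 fails, then $\theta(x)\ge0$ for every such $x$. Farkas' lemma and Carathéodory's theorem give alternative 2. ∎

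**Example.** The network $(4\times4,2)(5\times3,2)(6\times2,2)$ was found to be infeasible by computation in [1]. Delete $R_3$, where $\alpha$ vanishes, and start from the standard frame $R_1,R_2,T_1,T_2,T_3$. Flip at position 2 and then at position 1. The first partial sum becomes the unit vector at $T_1$. On it, $\theta=2-2-2<0$, which certifies infeasibility.

## 5. Every frame is reached by few flips

To use Proposition 6 as a certificate, one must be able to verify that given integer vectors come from a frame. The representations themselves may be exponentially large. The following theorem avoids them.

**Theorem 7.** *Every frame is obtained from a standard frame by $O(n^6\log(2|\alpha|))$ flips, each at a position with $c\le0$. The implied constant is absolute.*

**Lemma 8.** *Let $E_0,\dots,E_k$ be an exceptional sequence, with $k\ge1$ and dimension vectors $\gamma_i$. If $(\gamma_{i-1},\gamma_i)<0$ for $i=1,\dots,k$, then $(\gamma_0,\gamma_k)\le0$.*

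*Proof.* By (E2), the hypothesis says that $\operatorname{Ext}(E_i,E_{i-1})\ne0$ for all $i$, and we must show that $\operatorname{Hom}(E_k,E_0)=0$. We use induction on $k$. The case $k=1$ is immediate.

Let $k\ge2$. The terms $E_0,E_1$ form the simple pair of their category. Its exceptional object $P=P_1$ fits into an exact sequence
$$0\to E_0^m\to P\to E_1\to0,\qquad m\ge1.$$
The sequence $P,E_2,\dots,E_k$ is exceptional, and $\operatorname{Ext}(E_2,P)$ surjects onto $\operatorname{Ext}(E_2,E_1)\neq0$. By induction, $\operatorname{Hom}(E_k,P)=0$. Hence $\operatorname{Hom}(E_k,E_0)=0$. ∎

**Proof of Theorem 7.** Call a flip with $c\ge0$ a *reduction*, and call $c$ its *coefficient*. Such a flip always exists, and its inverse is a flip with $c\le0$.

It suffices to reach a frame in which all pairings between distinct terms are nonpositive, using the stated number of reductions. By (E2) and (E3), that frame is standard.

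*Step 1: a potential.* Let $\Pi=\prod_a|\gamma_a|$. This is an integer between $1$ and $|\alpha|^n$.

Call a reduction *ordinary* if $c=0$, or if it is applied to $P_1,P_0$ or to $I_0,I_1$. In an ordinary reduction the two terms exchange places. One keeps its vector $u$, and the vector $v$ of the other becomes $v-cu$. Their pairing changes from $c$ to $-c$. We use this description to follow individual terms through ordinary reductions. These reductions do not increase $\Pi$.

Every other reduction at least halves $\Pi$. Indeed, in that case $m\ge2$ and $j\ge1$. In dimension vectors we then have $P_j\ge2S$ and $P_{j+1}\ge T$, and likewise $I_j\ge2T$ and $I_{j+1}\ge S$.

Divide the process into *phases*. A phase ends as soon as $\Pi$ is at most half of its value at the start of that phase. There are at most $n\log_2|\alpha|+1$ phases. We show that $O(n^5)$ suitably chosen reductions either end the phase or make all pairings nonpositive. For the rest of the proof, assume that the current phase has not ended. In particular, all its reductions so far are ordinary.

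*Step 2: labels and stages.* Label the terms $1,\dots,n$ so that their sizes $|\gamma|$ at the start of the phase satisfy $s_1\le\dots\le s_n$. Labels move with the terms and are distinct from positions. During the phase, term $p$ has size greater than $s_p/2$.

In a reduction with positive coefficient, the term whose vector changes has the larger label. To see this, suppose term $p$ changed in a reduction with a term $q>p$. Its new size would be less than $s_p-s_q/2\le s_p/2$, which would end the phase.

We run stages $q=2,\dots,n$. At the start of stage $q$, the terms with labels below $q$ have pairwise nonpositive pairings. The stage ends when term $q$ also has nonpositive pairing with each of them.

By the preceding observation, the vectors with labels below $q$ stay fixed throughout stage $q$. The vector of term $q$ changes exactly when it is reduced, with positive coefficient, with one of those terms.

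*Step 3: in stage $q$, the vector of term $q$ changes at most $q-1$ times.* We claim that if $q$ is reduced with a term $p<q$ on two successive occasions, then both coefficients are zero. The claim implies that each $p<q$ causes at most one change.

Take a counterexample with the shortest time between the two occasions. Consider another term $p'<q$ whose pairing with $p$ is nonzero, and hence negative. The terms $p$ and $p'$ are never reduced with each other, so their relative order is fixed.

On both occasions $q$ is adjacent to $p$. It therefore lies on the same side of $p'$ both times, and is reduced with $p'$ an even number of times in between. If there are any such reductions, there are at least two, and by minimality they all have coefficient zero.

Thus, between the two occasions, the vector of $q$ changes only by multiples of vectors whose pairing with $p$ is zero. If the first coefficient was $c$, the second is consequently $-c$. Both are nonnegative, so both vanish. This contradiction proves the claim.

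*Step 4: if stage $q$ is unfinished, $O(n^3)$ reductions suffice to change the vector of term $q$.* Choose $p<q$ whose pairing with $q$ is positive. We stop as soon as the vector of $q$ changes, so we may regard both vectors as fixed. Let $u$ be the left one of these two terms and $v$ the right one.

The *window* consists of the terms after $u$, up to and including $v$. Call a term of the window *free* if its pairing is nonnegative with $u$ and with every window term to its left.

A free term exists. Otherwise we could follow negative pairings leftwards from $v$ until we reached $u$. Applied to this subsequence, Lemma 8 would contradict $(u,v)>0$.

Let $z$ be the leftmost free term and $y$ its left neighbour. Since $(y,z)\ge0$, we may reduce them. There are three cases.

- If $y=u$ and $z=v$, the vector of $q$ changes and we stop.
- If exactly one of these equalities holds, the window loses one term.
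- Otherwise both terms lie strictly between $u$ and $v$. We show that the sum of the positions of the free terms decreases.

In the third case, $y$ was not free, and it moves to the former position of $z$. It is still not free. If the coefficient is zero, its earlier negative pairing remains. If the coefficient is positive, it now has negative pairing with its left neighbour.

The status of terms to the left of the pair is unchanged. A nonfree term to the right remains nonfree. This is because the old vectors of $y$ and $z$ are nonnegative combinations of the new ones, so a negative pairing with an old vector forces a negative pairing with a new one.

Hence the former position of $z$ ceases to be free, and the only position that can become free is the one just before it. The sum of the free positions therefore decreases.

This sum is at most $n^2$, and the window can shrink at most $n$ times. So the procedure stops within $O(n^3)$ reductions.

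*Conclusion.* A phase has fewer than $n$ stages. Each stage needs fewer than $n$ changes, and each change costs $O(n^3)$ reductions. This gives $O(n^5)$ reductions per phase, as required. ∎

## 6. Proof of Theorem 1

By Section 2.1, it suffices to certify $(*)$ and its negation, assuming all $\alpha_i>0$. For a network, $n\le2K$ and $|\alpha|\le2KA$.

Encode a frame by a standard ordering of the vertices and a list of positions at which to flip. By Theorem 7, every frame has an encoding with $O(n^6\log(2|\alpha|))$ flips, all with $c\le0$.

The verifier stores only the vectors $\gamma_a$ and the integers $r_a$. All their entries are at most $|\alpha|$. At a listed position it computes $m=-(\gamma_a,\gamma_{a+1})$ and rejects if $m<0$. It then computes the flip, or detects a wall, as follows.

- For $m=0$, it exchanges the two terms.
- For $m=1$, it compares $r_a$ with $r_{a+1}$.
- For $m=2$, we have $a_j=j$. If $r_a=r_{a+1}$, the position is a wall. Otherwise, dividing $\min(r_a,r_{a+1})$ by $|r_a-r_{a+1}|$ locates the relevant cone or ray.
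- For $m\ge3$, we have $a_{j+1}\ge2a_j$. So only $O(\log(2|\alpha|))$ indices $j$ need to be tried.

Each step takes polynomial time in the binary input length. The verifier rejects an encoding that asks for a flip at a wall. By (E1) and (E2), every accepted encoding describes a true frame. Its partial sums and walls can be computed in polynomial time, and its forms $t_a$ are obtained by inverting an integer matrix.

A certificate that $(*)$ fails is one encoded frame together with an index $k$. The verifier checks that $\theta(e_k)<0$.

A certificate that $(*)$ holds is a list of at most $n$ encoded frames, each with a chosen elementary form. The verifier checks that these forms are elementary and linearly independent. It then solves a linear system to check that $\theta$ is a nonnegative combination of them.

By Proposition 6, both kinds of certificate are sound, and the appropriate one always exists. For generic semistability, the verifier also evaluates $\theta(\alpha)$. ∎
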